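\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\aret}{ar}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Hurwitz trees without patching]
{Hurwitz trees and order $p$ automorphisms of the formal disc,
without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be a field of characteristic $0$, complete for a discrete valuation
$v$, with ring of integers $R$, uniformizer $\pi$ and $v(\pi)=1$. We assume
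that the residue field $k$ is algebraically closed of characteristic $p>0$,
and that $K$ contains a primitive $p$-th root of unity $\zeta$. Put
$\lambda=\zeta-1$, so that $v(p)=(p-1)v(\lambda)$. Our subject is the
$R$-automorphisms of order $p$ of the formal disc $\spec R[[Z]]$.

In \cite{GM2}, B.~Green and M.~Matignon showed that the fixed points of such
an automorphism span a metric tree whose vertices carry exact or logarithmic
differential forms. In \cite{He}, Y.~Henrio axiomatized these data under the
name of Hurwitz trees, and proved that there is no further constraint. His
proof puts the action on the boundary of a disc in normal form, builds actions
on punctured discs and on annuli, and assembles them by formal patching. The
method was adapted by I.~Bouw and S.~Wewers \cite{BW} to metacyclic groups and
by H.~Dang \cite{Da} to equal characteristic. The lifting theorem of
U.~Brezner and M.~Temkin \cite{BT} likewise classifies covers of annuli and
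then glues.

Here we prove Henrio's theorem for the disc by writing down one equation
$y^p=f(T)$, with $f$ a rational function over $K$. At a vertex of the tree,
we multiply the functions already obtained for its branches. Along an edge, we
move all zeros and poles by a polynomial map, found by applying Hensel's lemma
to a system with triangular Jacobian (Lemma~\ref{move}). This one lemma
replaces the normal forms, the annuli and the patching. No group scheme
appears, and $K$ is never enlarged.

Several ingredients have antecedents. For trees with a single inner vertex,
power sums of the branch points and Hensel's lemma are used in
\cite[III.4]{GM2}; see also \cite{Za}. Correcting a Kummer function through its
expansion at infinity is a technique of A.~Obus and S.~Wewers \cite{OW}. The
criterion by which we recognize a disc is a case of Kato's formula \cite{Ka}
(see \cite[I.3.4]{GM1} and \cite{Sa}); we give a short direct proof. None of
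these works is used in the proofs, which rest only on textbook algebra.

The first part contains that criterion, and the second recalls the definition
of a Hurwitz tree. In the third we prove both directions of the
{\bf Realization theorem} \cite{He}:

\medskip
{\it A Hurwitz tree comes from an $R$-automorphism of order $p$ of $R[[Z]]$ if
and only if the following hold.

$D[1]$ Exactly one edge leaves the root.

$D[2]$ Maximal vertices are reached only by leaves.

$D[3]$ All vertices of valence at least $3$ are realizable.}
\medskip

A bar on a function denotes reduction modulo $\pi$, and $R\{Z\}$ is the ring of
restricted power series. For $g\ne0$ in $\Frac R[[T]]$, of $\pi$-adic valuation
$j$, we write $\ord g$ for the order of the reduction of $\pi^{-j}g$ in
$k((t))$. By Weierstrass preparation, $\ord g$ is the number of geometric zeros
of $g$ in the open unit disc minus the number of its poles, with
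multiplicities.

\section{Reduction of Kummer covers of degree $p$}

\subsection{Reduced generators}
Let $E\supset K$ be a field with a discrete valuation extending $v$, with
uniformizer $\pi$, valuation ring $\cO$, and residue field $\bar E=k(t)$ or
$k((t))$. For an integer $n$ with $0\le n\le v(\lambda)$, the polynomial
$$\Psi_n(W)=\frac{(1+\pi^nW)^p-1}{\pi^{pn}}$$
is monic with coefficients in $R$. It reduces to $W^p$ if $n<v(\lambda)$, and
to $W^p+\kappa W$ with $\kappa\in k^\times$ if $n=v(\lambda)$.

Let $L/E$ be cyclic of degree $p$, with group generated by $\sigma$. Assume
that the valuation extends to $L$ with residue degree $p$. The extension is
then unique, and $\pi$ remains a uniformizer.

\begin{defn}
A {\bf reduced generator of level $n$} is an element $y=1+\pi^nw$ of $L$ such
that $\sigma y=\zeta y$, $0\le n\le v(\lambda)$, $v(w)=0$ and
$\bar w\notin\bar E$. We then write
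$$f=y^p=1+\pi^{pn}u,\qquad u=\Psi_n(w)\in\cO,\qquad \omega=d\bar u/\bar f.$$
Thus $\omega=d\bar f/\bar f$ is logarithmic if $n=0$, and $\omega=d\bar u$ is
exact if $n>0$.
\end{defn}

\begin{lem}\label{reduced}
A reduced generator exists. Its level is determined by $L/E$, since the
different has valuation $v(p)-(p-1)n$. The residue extension is inseparable if
and only if $n<v(\lambda)$. In that case $\omega$ is nonzero and independent of
the generator.
\end{lem}

\begin{proof}
By Kummer theory there are units $y$ with $\sigma y=\zeta y$. They satisfy
$v(y-1)\le v(\sigma y-y)=v(\lambda)$. Take one with $n=v(y-1)$ maximal, and
write $y=1+\pi^nw$. If $\bar w=\bar\theta$ with $\theta\in\cO$, then
$y/(1+\pi^n\theta)$ contradicts maximality. So $y$ is reduced.

For any reduced generator, the valuation ring of $L$ is $\cO[w]$, and
$\sigma^iw-w=(\zeta^i-1)\pi^{-n}y$. This gives the different. The minimal
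polynomial of $\bar w$ is $\bar\Psi_n(W)-\bar u$. It is inseparable exactly when
$n<v(\lambda)$, and then $\bar u\notin\bar E^p$, so $\omega\ne0$. Any other
reduced generator is $(1+\pi^n\theta)y$ with $\theta\in\cO$. This change
multiplies $\bar f$ by a $p$-th power if $n=0$, and adds $\bar\theta^p$ to
$\bar u$ if $0<n<v(\lambda)$.
\end{proof}

\subsection{Recognizing a disc}
Let $A=R[[T]]$, $E=\Frac A$ and $\cO=A_{(\pi)}$.

\begin{prop}\label{criterion}
Let $f=1+\pi^{pn}u$ with $0\le n\le v(\lambda)$, $u\in\cO$ and $d\bar u\ne0$.
If $n=v(\lambda)$, assume that $\bar u$ has a pole of order prime to $p$. Let
$B$ be the normalization of $A$ in $E(y)$, where $y^p=f$. Let $r$ be the number
of branch points, that is, of geometric points of the open disc where $f$ has
order prime to $p$.

Then $E(y)/E$ has degree $p$, and $y$ is a reduced generator of level $n$. The
$R$-algebra $B$ is of the form $R[[Z]]$ if and only if
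$$\ord(d\bar u/\bar f)=-r.$$
In that case $\bar T$ has order $p$ in $k[[z]]$.
\end{prop}

\begin{proof}
Choose $\theta\in\cO$ such that $\bar u-\bar\Psi_n(\bar\theta)$ has order $-m$
prime to $p$, taking $\theta=0$ if $n=v(\lambda)$. Here $m$ may be negative, and
$\ord d\bar u=-m-1$. As $\bar\Psi_n$ is additive, a root of
$\bar\Psi_n(W)-\bar u$ differs from $\bar\theta$ by an element of order $-m/p$.
So this polynomial is irreducible and defines a totally ramified extension
$k((z))$ of $k((t))$. Put $w=(y-1)/\pi^n$. Then $\cO[w]$ is a discrete
valuation ring with uniformizer $\pi$ and residue field $k((z))$. Hence $y$ is
reduced and $B\otimes_A\cO=\cO[w]$.

The ring $B$ is finite over the regular local ring $A$ and normal of dimension
$2$, so it is free over $A$. Therefore $\bar B=B/\pi B$ embeds in $k((z))$, and
it lies in $k[[z]]$ by integrality. If $B=R[[Z]]$, then $\bar B$ is normal, so
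$\bar B=k[[z]]$. Conversely, if $\bar B=k[[z]]$, a lift $Z$ of $z$ gives a map
$R[[Z]]\to B$ which is bijective modulo $\pi$, hence bijective by completeness
and flatness.

To decide whether $\bar B=k[[z]]$, consider the $\cO$-basis
$$\beta_i=T^{\lceil im/p\rceil}(w-\theta)^i\qquad(0\le i<p)$$
of $\cO[w]$. The orders $p\lceil im/p\rceil-im$ of the $\bar\beta_i$ in $k((z))$
run through $0,\dots,p-1$, so the $\bar\beta_i$ form a $k[[t]]$-basis of
$k[[z]]$. Let $M\in\mathrm{GL}_p(\cO)$ express an $A$-basis of $B$ in terms of
the $\beta_i$. Then $\bar M$ has entries in $k[[t]]$, and $\bar B=k[[z]]$ if and
only if $\ord\det M=0$.

Now compare discriminants. Over $A[1/\pi]$ the ramification is tame, so
$\ord\disc(B/A)=(p-1)r$. Since $\lceil im/p\rceil+\lceil(p-i)m/p\rceil=m+1$ for
$0<i<p$, the discriminant of $(\beta_i)$ is a nonzero constant times
$T^{(p-1)(m+1)}f^{p-1}$. Hence
\[
2\ord\det M=(p-1)(r-m-1-\ord\bar f)=(p-1)\bigl(r+\ord(d\bar u/\bar f)\bigr).
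\qedhere
\]
\end{proof}

\section{Hurwitz trees}

The definitions in this part are those of \cite{He}. Let $\Gamma$ be a finite
tree with root $r_0$. Each oriented edge $a\colon s\to s'$ has an opposite
$\bar a$, and $a$ is positive if it points away from the root. We write
$\aret(s)$ for the set of edges with origin $s$, and $\aret^+(s)$ for the
positive ones. The valence of $s$ is $\card\aret(s)$. We call $s$ maximal if
$\aret^+(s)$ is empty, and inner if its valence is at least $3$.

\begin{defn}
Let $\cH$ consist of the root, an integer $d_0$ divisible by $p-1$, and labels
$\epsilon(a)=\epsilon(\bar a)\in\mathbb N$, $m(a)\in\mathbb Z$,
$h(a)\in\mathbb F_p$ on the edges. Define $d$ on vertices by $d(r_0)=d_0$ and
$d(s')=d(s)+(p-1)m(a)\epsilon(a)$ for $a\colon s\to s'$ positive. The pair
$(\Gamma,\cH)$ is a {\bf Hurwitz tree} if the following hold.
\begin{itemize}
\item[{$H[1]$}] Reversing an edge changes the signs of $m$ and $h$.
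\item[{$H[2]$}] For each edge, either $m(a)=0$ and $h(a)\neq0$, or
$p\nmid m(a)$ and $h(a)=0$.
\item[{$H[3]$}] No vertex has valence $2$. At an inner vertex $s$,
$\sum_{a\in\aret(s)}(m(a)+1)=2$ and $\sum_{a\in\aret(s)}h(a)=0$.
\item[{$H[4]$}] A positive edge with $\epsilon(a)=0$ ends at a maximal vertex.
It is called a {\bf leaf} if also $m(a)=0$.
\item[{$H[5]$}] All $d(s)$ lie in $[0,v(p)]$. One calls $s$
{\bf multiplicative} if $d(s)=v(p)$, {\bf \'etale} if $d(s)=0$, and
{\bf additive} otherwise.
\item[{$H[6]$}] Leaves start at multiplicative vertices.
\item[{$H[7]$}] If the origin of $a$ is not multiplicative, then $h(a)=0$.
\end{itemize}
\end{defn}

\begin{defn}
A multiplicative (resp.\ additive) inner vertex $s$ is {\bf realizable} if
there are distinct points $c_a\in\mathbb P^1(k)$, $a\in\aret(s)$, and a
logarithmic (resp.\ exact) rational form $\omega$ on $\mathbb P^1_k$ with
$$\Div\omega=-\sum_{a\in\aret(s)}(m(a)+1)[c_a],\qquad \Res_{c_a}\omega=h(a).$$
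In the additive case the residue condition is automatic.
\end{defn}

Define the integer $n(s)\in[0,v(\lambda)]$ by $d(s)=v(p)-(p-1)n(s)$. Then
\begin{equation}\label{level}
n(s)=n(s')+m(a)\epsilon(a)\qquad\text{for $a\colon s\to s'$ positive.}
\end{equation}
For a positive edge $a$, let $F_a$ be the set of leaves equal to $a$ or beyond
$a$.

\begin{lem}\label{comb}
In a Hurwitz tree satisfying $D[1]$ and $D[2]$, every positive edge
$a\colon s\to s'$ has $m(a)=\card F_a-1$. If $a$ is not a leaf, then $s'$ is
inner and
$$m(a)>0,\qquad\epsilon(a)>0,\qquad h(a)=0,\qquad n(s')<n(s).$$
An inner vertex is either multiplicative, with only leaves as positive edges,
or additive, with no leaf.
\end{lem}

\begin{proof}
If $a$ is not a leaf, $s'$ is not maximal. So $\epsilon(a)>0$ by $H[4]$. By
$H[1]$ and $H[3]$, $s'$ is inner and $m(a)+1=\sum_{b\in\aret^+(s')}(m(b)+1)$.
Induction from the leaves gives $m(a)+1=\card F_a\ge2$. The rest follows from
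$H[2]$, \eqref{level} and $H[6]$.
\end{proof}

\section{Automorphisms of order $p$ of the formal disc}

\subsection{The tree attached to an automorphism}
Let $\sigma$ be an $R$-automorphism of order $p$ of $B=R[[Z]]$. Its tree is
defined when the set $F_\sigma$ of geometric fixed points in the open disc is
nonempty and contained in $K$, which we assume.

Let $T\in B$ be invariant, with reduction of order $p$; for instance
$T=\prod_i\sigma^iZ$. By Weierstrass division $B$ is free of rank $p$ over the
normal ring $A=R[[T]]$, so $A=B^\sigma$. As $p$ is prime, $T$ maps $F_\sigma$
bijectively onto the set of branch points. As $K$ has characteristic $0$,
$\sigma$ acts on the tangent line at $\xi\in F_\sigma$ by a primitive $p$-th
root of unity. So $\xi$ is a simple zero of $\sigma Z-Z$, and a zero of order
at least $p$ of $T-T(\xi)$. Since $\bar T$ has order $p$,
\begin{equation}\label{power}
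T-T(\xi)=(Z-\xi)^pV\qquad\text{with }V\in B^\times.
\end{equation}

The tree $\Gamma_\sigma$ has three kinds of vertices, ordered by reverse
inclusion:
\begin{itemize}
\item the open disc, which is the root and has depth $0$;
\item the closed discs $\{v(Z-\xi)\ge e\}$, of depth $e=v(\xi-\xi')$, where
$\xi\ne\xi'$ lie in $F_\sigma$;
\item the fixed points.
\end{itemize}
On an edge joining two discs, $\epsilon$ is the difference of depths. On the
other edges it is $0$.

For a closed disc $s$ as above, put $Z_s=(Z-\xi)/\pi^e$ and
$T_s=(T-T(\xi))/\pi^{pe}$. Then $B\subset R\{Z_s\}$, $A\subset R\{T_s\}$, and
$\sigma$ extends to $R\{Z_s\}$ because it fixes $\xi$. By \eqref{power},
$t=\bar T_s$ is a nonzero constant times $\bar Z_s^p$. So for the Gauss
valuation of $s$, the extension $\Frac B/\Frac A$ has the inseparable residue
extension $k(\bar Z_s)/k(t)$. Lemma~\ref{reduced} yields a nonzero form
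$\omega_s$ on the $t$-line. A positive edge $a$ from $s$ corresponds to a
residue class $t=c_a$ containing fixed points, and the negative edge to
$c_a=\infty$. One sets
$$m(a)=-1-\ord_{c_a}\omega_s,\qquad h(a)=\Res_{c_a}\omega_s.$$

At the root one uses the $\pi$-adic valuation of $B$, and $d_0$ is the
valuation of the different. A single edge $a_0$ leaves the root. If $d_0>0$,
its labels are given by the same formulas at $t=\bar T=0$. If $d_0=0$, then
$h(a_0)=0$ and $m(a_0)$ is the conductor $\ord_z(\bar\sigma z-z)-1\ge1$.
Finally, edges starting at a fixed point are labelled according to $H[1]$.

This is the pair $(\Gamma_\sigma,\cH_\sigma)$ of \cite{He}. Indeed, our closed
discs are the exceptional components of the minimal model separating
$F_\sigma$, and a reduced generator at $s$ stays reduced after completion at
$c_a$. A Hurwitz tree {\bf comes from} $\sigma$ if it is isomorphic, with its
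labels, to $(\Gamma_\sigma,\cH_\sigma)$.

\begin{prop}\label{labels}
Let $\sigma$ be as above.
\begin{enumerate}
\item[(a)] For a closed disc $s$ of $\Gamma_\sigma$ and $c\in k$, the number of
fixed points in the residue class $t=c$ is $-\ord_c\omega_s$.
\item[(b)] If a positive edge $a$ leads to $r$ fixed points, then
$m(a)=-m(\bar a)=r-1$. If $r\ge2$, then $h(a)=h(\bar a)=0$.
\item[(c)] Let $y\in\Frac B$ be nonzero with $\sigma y=\zeta y$. If $a$ ends at
the fixed point $\xi$, then $h(a)$ is the order of $f=y^p\in\Frac A$ at
$T(\xi)$, modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $\gamma\in R$ such that $T_s$, as a series in $Z_s$, has
$T_s(\gamma)\equiv c$. Since $\sigma$ fixes $\bar Z_s^p$, it fixes $\bar Z_s$,
and so acts on the completion $B'=R[[Z_s-\gamma]]$. The invariant series
$T_s-T_s(\gamma)$ has reduction of order $p$. Hence $B'$ is the normalization
of $R[[T_s-T_s(\gamma)]]$ in the extension obtained by adjoining a reduced
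generator at $s$. As $B'$ is a power series ring, Proposition~\ref{criterion}
gives the assertion.

(b) If $a\neq a_0$, then $m(a)=r-1$ by (a). For $a_0$, apply
Proposition~\ref{criterion} to $B$ if $d_0>0$, and Weierstrass preparation to
$\sigma Z-Z$ if $d_0=0$. This settles the case $r=1$. Let $r\geq2$. A
logarithmic form has no multiple pole and an exact form has no residue, so
$h(a)=0$. The end $s'$ of $a$ is a closed disc, and $\omega_{s'}$ has degree
$-2$. By (a), $\ord_\infty\omega_{s'}=r-2\ge0$, which gives $m(\bar a)$ and
$h(\bar a)$.

(c) Here $m(a)=0$, so the origin of $a$ carries a form with a simple pole,
necessarily logarithmic. Changing $y$ multiplies $f$ by a $p$-th power, so we
may take $y$ reduced at that vertex. Then $h(a)$ is the order of $\bar f$ at
the pole. This is the number of zeros minus poles of $f$ in the corresponding
open disc, and modulo $p$ only the branch point $T(\xi)$ contributes.
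\end{proof}

\subsection{The realization theorem}

\begin{thm}[Henrio]\label{main}
A Hurwitz tree $(\Gamma,\cH)$ comes from an $R$-automorphism of order $p$ of
$R[[Z]]$ if and only if it satisfies $D[1]$, $D[2]$ and $D[3]$.
\end{thm}

The direct part, due to Green and Matignon, follows at once. Suppose that the
tree comes from $\sigma$. Then $D[1]$ holds by construction. The maximal
vertices are the fixed points, so $D[2]$ holds by
Proposition~\ref{labels}(b). At an inner vertex $s$, the form $\omega_s$ has
the required divisor and residues, by Proposition~\ref{labels}(a) and the
definition of the labels. By Lemma~\ref{comb}, its poles are simple if $s$ is
multiplicative and multiple if $s$ is additive. So it is logarithmic in the
first case and exact in the second. This is $D[3]$.

\subsection{Construction of the Kummer equation}

\subsubsection{Moving zeros and poles}
For $n\ge0$, let $\cG_n$ be the multiplicative group of fractions $f=P/Q$,
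where $P,Q\in R[T]$ are monic of the same degree and
$P\equiv Q\bmod\pi^{pn}$. An element of $\cG_0$ lies in $\cG_n$ exactly when its
expansion at infinity has the form $1+\pi^{pn}u$ with
$u\in T^{-1}R[[T^{-1}]]$. We then put $[f]_n=\bar u\in k(t)$. Note that
\begin{equation}\label{add}
[f_1f_2]_n=[f_1]_n+[f_2]_n\qquad\text{if }n>0.
\end{equation}
For $\phi\in R[T]$ and $f=\prod_\alpha(T-\alpha)^{\mu_\alpha}$, factored over an
algebraic closure of $K$, put
$$\phi_*f=\prod_\alpha\bigl(T-\phi(\alpha)\bigr)^{\mu_\alpha}.$$
By the theorem on symmetric functions, the coefficients of $\phi_*P$ are
universal integer polynomials in those of $\phi$ and $P$. Hence $\phi_*$
preserves $\cG_n$. The same holds over a polynomial ring over $R$, so $\phi$ may
have indeterminate coefficients.

A {\bf polar part of order $m$} is an expression
$q=q_1t^{-1}+\dots+q_mt^{-m}$ with $q_j\in k$ and $q_m\ne0$.

\begin{lem}\label{move}
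Let $0\le n<v(\lambda)$ and $m,e\ge1$ be integers. Let $f\in\cG_n$ be such that
the form $d[f]_n$ has order $m-1$ at infinity, and let $q$ be any polar part of
order $m$. There exist $g\in\cG_0$ and $\psi\in\pi R[T]$ such that
$$\psi_*(f/g^p)\in\cG_{n+me},\qquad[\psi_*(f/g^p)]_{n+me}=q,$$
and $v(\psi(x)-\psi(x'))=v(x-x')+pe$ for all $x,x'\in R$.
\end{lem}

\begin{proof}
Write $f=1+\pi^{pn}u$. The hypothesis means that $p\nmid m$ and
$\bar u=\bar\theta^p+ct^{-m}+O(t^{-m-1})$, with $c\in k^\times$ and
$\theta\in T^{-1}R[T^{-1}]$. Take $g=1+\pi^n\theta$. Then
$f/g^p=1+\pi^{pn}(u-\Psi_n(\theta))/g^p$. Replacing $f$ by $f/g^p$, we may
assume that
$$\bar u=ct^{-m}+O(t^{-m-1}).$$

Let $\phi=T+X_2T^2+\dots+X_mT^m$, with indeterminates $X_i$, and write
$$\phi_*f=1+\pi^{pn}\sum_{j\ge1}U_j(X)T^{-j},\qquad U_j\in R[X_2,\dots,X_m].$$
The $U_j(0)$ are the coefficients of $u$. We claim that the Jacobian matrix of
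$(U_1,\dots,U_{m-1})$ at $X=0$ is invertible over $R$. Put
$S_\nu=\sum_\alpha\mu_\alpha\alpha^\nu$. From
$$\sum_{\nu\ge0}S_\nu T^{-\nu-1}=\frac{f'}f=\pi^{pn}\,\frac{u'}f$$
we see that $\pi^{-pn}S_\nu$ lies in $R$, and reduces to $0$ for $\nu<m$ and to
$-mc$ for $\nu=m$. On the other hand,
$$\frac{\partial(\phi_*f)}{\partial X_i}\Big|_{X=0}
=-f\sum_\alpha\frac{\mu_\alpha\alpha^i}{T-\alpha}
=-f\sum_{j\ge1}S_{i+j-1}T^{-j}.$$
As $f\in1+T^{-1}R[[T^{-1}]]$, the entry $(\partial U_j/\partial X_i)(0)$ reduces
to $0$ if $i+j\le m$, and to $mc\ne0$ if $i+j=m+1$. With the $X_i$ in reverse
order, the reduced matrix is thus triangular with nonzero diagonal. This proves
the claim.

Choose $\gamma\in R^\times$ with $c\bar\gamma^m=q_m$, put
$\rho=\gamma\pi^{pe}$, and lift each $q_j$ to $\tilde q_j\in R$. Consider the
system
\begin{equation}\label{system}
U_j(X)=\pi^{pme}\rho^{-j}\,\tilde q_j\qquad(1\le j<m),
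\end{equation}
which is empty if $m=1$. At $X=0$ both sides vanish modulo $\pi$. By Hensel's
lemma there is a solution with all $X_i\in\pi R$. We fix it, and set
$\psi=\rho\phi$.

Since $\phi\equiv T\bmod\pi$, the map $\phi$ is an isometry of $R$. This gives
the assertion on distances. Since $f$ has degree $0$,
$$(\psi_*f)(T)=(\phi_*f)(T/\rho)
=1+\pi^{p(n+me)}\sum_{j\ge1}\frac{\rho^jU_j(X)}{\pi^{pme}}\,T^{-j}.$$
The $j$-th coefficient of the sum is $\tilde q_j$ for $j<m$. It reduces to
$\bar\gamma^mc=q_m$ for $j=m$, and lies in $\pi R$ for $j>m$.
\end{proof}

\subsubsection{Application to Hurwitz trees}
Let $(\Gamma,\cH)$ be a Hurwitz tree satisfying $D[1]$, $D[2]$ and $D[3]$. For
distinct leaves $\ell,\ell'$, let $\ell\wedge\ell'$ be the vertex at which the
paths from the root to $\ell$ and $\ell'$ separate. Write $\epsilon(s,s')$ for
the sum of $\epsilon$ along the path from $s$ to $s'$.

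\begin{prop}\label{build}
Let $a\colon s\to s'$ be a positive edge which is not a leaf, and let $q$ be a
polar part of order $m(a)$. There exist $f\in\cG_{n(s)}$ and points
$x_\ell\in\pi R$, $\ell\in F_a$, such that
\begin{enumerate}
\item[(i)] $[f]_{n(s)}=q$;
\item[(ii)] $\Div f\equiv\sum_{\ell\in F_a}h(\ell)[x_\ell]\pmod p$;
\item[(iii)] $v(x_\ell-x_{\ell'})=p\,\epsilon(s,\ell\wedge\ell')$ for
$\ell\ne\ell'$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma~\ref{comb} throughout, and argue by induction on $\card F_a$.
Choose a form $\omega$ realizing $s'$, in a coordinate $t$ for which
$c_{\bar a}=\infty$. Then $\ord_\infty\omega=m(a)-1\ge0$. For
$b\in\aret^+(s')$, lift $c_b$ to $C_b\in R$. We first construct
$f_0\in\cG_{n(s')}$ and points $x^0_\ell\in R$.

Suppose that $s'$ is multiplicative, so that the edges $b$ are leaves. As
$h(a)=0$, condition $H[3]$ lets us lift the $h(b)$ to integers $h_b$ of sum $0$.
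Put
$$f_0=\prod_b(T-C_b)^{h_b},\qquad x^0_b=C_b.$$
The forms $d\bar f_0/\bar f_0$ and $\omega$ have the same simple poles and the
same residues, so they are equal. Thus $d[f_0]_0=\bar f_0\,\omega$, where
$\bar f_0(\infty)=1$.

Suppose that $s'$ is additive, so that no $b$ is a leaf, and write
$\omega=d\bar u$. Delete from the partial fraction expansion of $\bar u$ all
terms with exponent divisible by $p$. This does not change $\omega$, whose
divisor now forces $\bar u=\sum_bq_b(t-c_b)$, with $q_b$ a polar part of order
$m(b)$. The induction hypothesis for $(b,q_b)$ gives a function $f_b$ and
points $x_{b,\ell}\in\pi R$. Put
$$f_0=\prod_bf_b(T-C_b),\qquad x^0_\ell=C_b+x_{b,\ell}\quad(\ell\in F_b).$$
By \eqref{add}, $d[f_0]_{n(s')}=\omega$.

In both cases $d[f_0]_{n(s')}$ has order $m(a)-1$ at infinity. Since the $c_b$
are distinct, $f_0$ and the $x^0_\ell$ satisfy (ii) and (iii) with $s'$ in place
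of $s$. Apply Lemma~\ref{move} to $f_0$ and $q$, with $n=n(s')<v(\lambda)$,
$m=m(a)$ and $e=\epsilon(a)$. Put
$$f=\psi_*(f_0/g^p),\qquad x_\ell=\psi(x^0_\ell).$$
Then (i) holds by \eqref{level}. Property (ii) holds because $\psi_*(g^p)$ is a
$p$-th power, and (iii) because $\psi$ adds $p\,\epsilon(a)$ to the valuation of
each difference.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Only the converse remains. Assume $D[1]$, $D[2]$ and $D[3]$, and let $a_0$ be
the edge leaving the root. If $a_0$ is a leaf, it is the whole tree and
$d_0=v(p)$. Lift $h(a_0)$ to an integer $h$, and take
$\sigma Z=\zeta^{1/h}Z$ and $T=Z^p$. The only fixed point is $0$, and $Z^h$ is a
reduced generator of level $0$ with form $h\,dt/t$, as required.

Otherwise put $m=m(a_0)$, and let $f$ be given by Proposition~\ref{build} for
$a_0$ and $q=t^{-m}$. The cover $y^p=f$ of $\spec R[[T]]$ has exactly
$\card F_{a_0}=m+1$ branch points, namely the $x_\ell$. We have $\bar f=1$
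because $n(r_0)>0$, and $d(t^{-m})$ has order $-(m+1)$. By
Proposition~\ref{criterion}, the normalization of $R[[T]]$ in this cover is a
ring $R[[Z]]$, in which $\bar T$ has order $p$. Let $\sigma$ be its automorphism
$y\mapsto\zeta y$. As $y$ is reduced of level $n(r_0)$, the different at the
root has valuation $d_0$.

The fixed points of $\sigma$ are the points $\xi_\ell$ above the $x_\ell$. They
are rational, since the cover is totally ramified there. By \eqref{power} and
(iii),
$$v(\xi_\ell-\xi_{\ell'})=\epsilon(r_0,\ell\wedge\ell').$$
Every inner vertex of $\Gamma$ is of the form $\ell\wedge\ell'$, and every
positive edge other than a leaf has positive length. So we obtain an
isomorphism $\Gamma\to\Gamma_\sigma$ preserving $\epsilon$ by sending the end of
$\ell$ to $\xi_\ell$, and $\ell\wedge\ell'$ to the smallest disc containing
$\xi_\ell$ and $\xi_{\ell'}$. By Lemma~\ref{comb} and
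Proposition~\ref{labels}(b), it preserves $m$, and also $h$ away from the
leaves. By (ii) and Proposition~\ref{labels}(c), it preserves $h$ on the
leaves. Hence $(\Gamma,\cH)$ comes from $\sigma$. \qed

\subsection{An example with $p=2$}
Let $n,e\ge1$ with $n+3e\le v(2)$. Join the root by an edge of length $e$ to an
additive vertex, and join this by edges of length $n$ to two multiplicative
vertices, each with two leaves. The additive vertex is realized by
$d(1/t+1/(t-1))$. With $\varpi=\pi^{2n}$, one may take there
$$f_0=\frac{T+\varpi}{T}\cdot\frac{T-1-\varpi}{T-1},\qquad g=1+\frac{\pi^n}T,$$
so that $[f_0/g^2]_n=t^{-3}+O(t^{-4})$. For $q=t^{-3}$, the system
\eqref{system} for $\phi=T+X_2T^2+X_3T^3$ is equivalent to
$$\phi(-\varpi)^j+\phi(1+\varpi)^j=\phi(1)^j+2\phi(-\pi^n)^j\qquad(j=1,2).$$
Taking its solution with $X_2,X_3\in\pi R$, we find that the tree comes from
the involution $y\mapsto-y$ of
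$$y^2=\prod_{x\in\{0,\,-\varpi,\,1,\,1+\varpi\}}\bigl(T-\pi^{2e}\phi(x)\bigr).$$

\end{document}
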